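\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\git}{/\!\!/}
\newcommand{\sm}{\smallsetminus}

\title{Cohomology of the moduli space of degree two Enriques surfaces via a projective cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fortuna's theorem on the intersection Betti numbers of the GIT moduli space of degree 2 Enriques surfaces and the Betti numbers of its Kirwan blow-up. The moduli space is a projective cone over a ninefold, so both problems reduce to cohomological degree at most 8. In that range they are solved by Gysin sequences, with no stratification of the unstable locus and no use of Kirwan's error terms.
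\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Horikawa \cite{Hor78}, the K3 cover of a general Enriques surface is a double cover of $\PP^1\times\PP^1$ whose branch curve has bidegree $(4,4)$ and is preserved by the involution
$$\iota(x_0:x_1,\,y_0:y_1)=(x_0:-x_1,\,y_0:-y_1).$$
The centraliser of $\iota$ in the automorphism group of $\PP^1\times\PP^1$ is $G=(\CC^*)^2\rtimes D_8$, with $D_8$ dihedral of order 8. Enriques surfaces with a numerical polarization of degree 2 therefore have a ten-dimensional compact moduli space
$$M^{GIT}:=X\git G,\qquad X:=\PP H^0(\PP^1\times\PP^1,\calO(4,4))^{\iota}\cong\PP^{12}.$$
Its boundary and its period map were studied by Shah \cite{Sha81} and Sterk \cite{Ste95}. For the compactification by stable pairs, see \cite{AEGS25}.

Fortuna \cite{For23} determined the intersection Betti numbers of $M^{GIT}$ and the Betti numbers of its \textit{Kirwan blow-up} $M^K$. His proof, the only one we know of, follows Kirwan's general method (\cite{Kir84}, \cite{Kir85}, \cite{Kir86}), which has also been used for cubic threefolds \cite{CMGHL23} and for del Pezzo surfaces of degree one \cite{Bun26}. In the Enriques case the method involves seven unstable strata, a main and an extra term for each of three blow-ups, and three blow-down terms. The last of these terms requires a second run of the whole method. We give a direct proof of his result:

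\begin{theorem}[Fortuna]\label{thm:main}
The groups $IH^k(M^{GIT},\QQ)$ and $H^k(M^K,\QQ)$ are zero for odd $k$. For even $k$ their dimensions are:
\begin{center}
\begin{tabular}{r|ccccccccccc}
$k$&0&2&4&6&8&10&12&14&16&18&20\\ \hline \rule{0pt}{2.5ex}
$\dim IH^k(M^{GIT},\QQ)$&1&1&2&2&3&3&3&2&2&1&1\\[1ex]
$\dim H^k(M^K,\QQ)$&1&4&8&13&18&20&18&13&8&4&1
\end{tabular}
\end{center}
\end{theorem}

The idea is to project $X$ from the $G$-fixed point $[x_0^2x_1^2y_0^2y_1^2]$. This exhibits $M^{GIT}$ as a (weighted) projective cone over a ninefold $B=\PP^{11}\git G$, and $M^K$ as an orbifold $\PP^1$-bundle over the Kirwan blow-up $\widetilde B$ of $B$. Both ninefolds are finite quotients of toric varieties, so by parity and duality only the degrees $k\le 8$ matter. In these degrees the stable part $B^s\subset B$ has the equivariant cohomology of $\PP^{11}$, less one class. Adding the exceptional divisor gives the cohomology of $\widetilde B$. The intersection cohomology needs no correction at all: we show that $IH^k(B)=H^k(B^s)$ for $k\le 8$.

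The Betti numbers of these ninefolds already appear in \cite[\S 6.2]{For23}, where they are the output of the second run of Kirwan's method. We use no result of that paper. Our tools are classical: the use of Euler classes in equivariant Gysin sequences goes back to Atiyah and Bott \cite{AB83}, and the intersection cohomology of a cone is familiar from toric geometry (cf. \cite{Fie91}). Kiem \cite{Kie04} gave a general way to find the intersection cohomology of a quotient by local truncations, without desingularizing, and Section \ref{sec:intersection} is in that spirit. Quotients of the same type as the fibres of our exceptional divisors are treated by a cell decomposition in \cite[Lemma 2.5]{Bun26}.

Section \ref{sec:git} describes stability on $\PP^{11}$, and Section \ref{sec:stable} computes the cohomology of $B^s$. In Section \ref{sec:blow} we compare the two Kirwan blow-ups. The Betti numbers of $M^K$ are found in Section \ref{sec:cohomology}, and the intersection Betti numbers of $M^{GIT}$ in Section \ref{sec:intersection}.

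\subsection*{Notation and conventions}
Varieties are complex, coefficients are rational, and the perversity is the middle one. We write $P_t$, $IP_t$ and $P^\Gamma_t$ for the Poincar\'e series of ordinary, intersection and $\Gamma$-equivariant cohomology. For a vector space $N$ we put $N^\times=N\sm\{0\}$. Stable points have finite stabilisers by definition. If all points of a smooth $\Gamma$-variety $W$ are stable, then $W/\Gamma$ has finite quotient singularities and $H^*_\Gamma(W)=H^*(W/\Gamma)=IH^*(W/\Gamma)$. We use freely that $IH^*(W/F)=IH^*(W)^F$ for a finite group $F$, and that the intersection cohomology of a projective variety satisfies Poincar\'e duality and the hard Lefschetz theorem \cite{BBD82}.

\section{GIT for Horikawa's model}\label{sec:git}

We have $X=\PP(V)$, where $V$ has the basis
$$e_{(r,s)}=x_0^{2+r}x_1^{2-r}y_0^{2+s}y_1^{2-s},\qquad |r|,|s|\le 2,\quad r\equiv s \bmod 2.$$
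The action of $G$ lifts to $V$: the torus $T=(\CC^*)^2$ acts on $e_\alpha$ with weight $\alpha$, and $D_8$ permutes the $e_\alpha$ through the symmetries of the square. All characters of $G$ have finite order, so the choice of linearization is immaterial. As a representation, $V=\CC e_0\oplus U$, where $e_0$ is invariant and $U$ has the twelve weights
$$(\pm1,\pm1),\quad(\pm2,\pm2),\quad(\pm2,0),\quad(0,\pm2).$$
We set
$$Y:=\PP(U)\cong\PP^{11},\qquad B:=Y\git G,\qquad B^s:=Y^s/G.$$

The weights lie on four lines, the two diagonals and the two axes. Each of these lines $\ell$ gives a decomposition
$$U=A_+\oplus A_-\oplus N_+\oplus N_-,$$
where $A_\pm$ correspond to the two rays of $\ell$, and $N_\pm$ to the two open half-planes bounded by $\ell$. The dimensions $a=\dim A_\pm$ and $n=\dim N_\pm$ are
\begin{equation}\label{eq:an}
(a,n)=(2,4)\ \text{ for a diagonal},\qquad (a,n)=(1,5)\ \text{ for an axis}.
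\end{equation}
Let $R_\ell\subset T$ be the one-dimensional subtorus acting trivially on $A:=A_+\oplus A_-$, and put
$$Z_\ell:=(A_+^\times\times A_-^\times)/\CC^*\subset\PP(A),\qquad S_\ell^\pm:=\PP(A\oplus N_\pm).$$
The \textit{saturation} of a closed invariant subset of a semistable locus is the set of semistable points whose orbit closure meets it.

\begin{prop}\label{prop:git}
\leavevmode
\begin{enumerate}[(i)]
\item The complement $S$ of $Y^s$ in $Y$ is the union of the eight linear spaces $S_\ell^\pm$. Four of them have codimension 4 and are permuted transitively by $G$; the others have codimension 5. Any two meet in codimension at least 6.
\item The points of $Y^{ss}$ with infinite stabiliser form the closed subset $Z=\bigsqcup_\ell Z_\ell$. Their stabilisers have dimension one, and the saturation of $Z$ is $S\cap Y^{ss}$.
\end{enumerate}
\end{prop}

\begin{proof}
Call the set of weights occurring in $u\in U$ its support. By the Hilbert--Mumford criterion \cite{MFK94}, the point $[u]$ fails to be stable (resp. semistable) exactly when its support lies in a closed (resp. open) half-plane bounded by a line through the origin.

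A closed half-plane can be rotated, without losing any weight, until its boundary is one of the four lines. Hence $S=\bigcup S_\ell^\pm$, and $S^\pm_\ell$ has codimension $n$. The four half-planes bounded by diagonals form one $D_8$-orbit. Two distinct closed half-planes meet either in a line, which contains at most four weights, or in a sector with no pair of opposite weights, which contains at most six. This proves (i).

If a nontrivial one-parameter subgroup fixes $[u]$, it takes a constant value on the support, and semistability forces this value to be zero. So the support lies on one of the lines $\ell$, and by semistability it meets both rays; that is, $[u]\in Z_\ell$. Conversely $Z_\ell=\PP(A)\cap Y^{ss}$, and its points have connected stabiliser $R_\ell$. Finally, a semistable point fails to be stable exactly when its orbit closure contains a semistable point with infinite stabiliser.
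\end{proof}

\section{Equivariant cohomology of the stable locus}\label{sec:stable}

In this section we find the Betti numbers of $B^s$ up to degree 8. The lemma that does this will be used again, on a slice, in Section \ref{sec:intersection}.

\subsection{General setting}

\begin{lemma}\label{lem:gysin}
Let $W$ be a representation of a reductive group $\Gamma$, or the projective space of one. Let $L\subset W$ be a finite union of linear subspaces of codimension at least 4 which are permuted by $\Gamma$ and meet pairwise in codimension at least 6. Suppose that those of codimension 4 form a single orbit, and that the class $c\in H^8_\Gamma(W)$ of their union is nonzero. Then
$$P^\Gamma_t(W\sm L)\equiv P^\Gamma_t(W)-t^8 \mod t^9.$$
\end{lemma}

\begin{proof}
Let $L'$ be the union of the subspaces of codimension at least 5 and of all pairwise intersections. It has codimension at least 5, so $H^k_\Gamma(W\sm L')=H^k_\Gamma(W)$ for $k\le8$. The set $L^\circ=L\sm L'$ is smooth and closed in $W\sm L'$, of codimension 4. Its components are permuted transitively, and each is a linear space with a subset of codimension at least 2 removed. Hence $H^0_\Gamma(L^\circ)=\QQ$ and $H^1_\Gamma(L^\circ)=0$. The Gysin sequence gives $H^k_\Gamma(W\sm L)=H^k_\Gamma(W)$ for $k\le6$, and an exact sequence
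$$0\to H^7_\Gamma(W)\to H^7_\Gamma(W\sm L)\to\QQ\xrightarrow{\ c\ }H^8_\Gamma(W)\to H^8_\Gamma(W\sm L)\to0.$$
The result follows because $c\neq0$.
\end{proof}

\subsection{The stable part of $B$}

\begin{prop}\label{prop:stable}
We have $P_t(B^s)\equiv 1+t^2+2t^4+2t^6+3t^8 \bmod t^9$.
\end{prop}

\begin{proof}
The cohomology of the classifying space of $G$ is $\QQ[c_1,c_2]^{D_8}=\QQ[c_1^2+c_2^2,\,c_1^2c_2^2]$, with $\deg c_i=2$. By the projective bundle formula,
$$P^G_t(Y)=\frac{1+t^2+\dots+t^{22}}{(1-t^4)(1-t^8)}\equiv1+t^2+2t^4+2t^6+4t^8\mod t^9.$$
Now apply Lemma \ref{lem:gysin} to $S\subset Y$, using Proposition \ref{prop:git}(i). The class $c$ is nonzero because its image in $H^8(Y)$ is the class of a cycle of degree 4.
\end{proof}

\section{Kirwan blow-up}\label{sec:blow}

In this section we describe the Kirwan blow-up of $B$ and show that it determines that of $M^{GIT}$.

\subsection{General setting}
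We recall the construction of \cite{Kir85} for our group $G$ acting on a smooth projective variety $W$ with $W^s\neq\varnothing$. One blows up $W^{ss}$ along the locus where the stabiliser has the largest dimension, and passes to the semistable locus of the blow-up, for a linearization close to the pulled-back one. This new semistable locus is the complement of the strict transform of the saturation of the centre (\cite[Theorem 2.4]{Rei89}; see also \cite[\S 2.4]{EM12}). Each such step lowers the largest dimension of a stabiliser. The process stops at a smooth variety $\widetilde W$ all of whose points are stable, and the projective variety $\widetilde W/G$ is the Kirwan blow-up of $W\git G$. Thus
$$M^K=\widetilde X/G,\qquad \widetilde B=\widetilde Y/G.$$

\subsection{Kirwan blow-up of the cone}
Let $G_\ell\subset G$ be the stabiliser of the line $\ell$.

\begin{prop}\label{prop:blow}
\leavevmode
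\begin{enumerate}[(i)]
\item The complement of $Y^s$ in $\widetilde Y$ is a smooth divisor $E=\bigsqcup_\ell E_\ell$, and $G_\ell$-equivariantly
$$E_\ell\cong(A_+^\times\times A_-^\times)/\CC^*\ \times\ (N_+^\times\times N_-^\times)/\CC^*.$$
\item The variety $\widetilde X$ is the projectivization of a $G$-equivariant vector bundle of rank two on $\widetilde Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Proposition \ref{prop:git}(ii) there is a single step: we blow up $Z$ and remove the strict transform of $S\cap Y^{ss}$. The normal bundle of $\PP(A)$ in $Y$ is $\calO(1)\otimes(N_+\oplus N_-)$, so the exceptional divisor over $Z_\ell$ is $Z_\ell\times\PP(N_+\oplus N_-)$. A closed half-plane containing both rays of $\ell$ is bounded by $\ell$. Hence the only components of $S$ that meet $Z_\ell$ are $S_\ell^\pm$, and their strict transforms cut out $Z_\ell\times\PP(N_\pm)$.

(ii) The only $T$-fixed point of $X^{ss}$ is $p=[e_0]$, so this is the first centre. Projection from $p$ makes $\Bl_pX$ the bundle $\PP(\calO\oplus\calO(-1))$ over $Y$, whose fibre over $[u]$ is the line joining $p$ to $[u]$. If $[u]$ is semistable, the whole line is semistable, and it meets the saturation of $p$ only in $p$. If $[u]$ is unstable, then $0\in\overline{Gu}$, so every semistable point of the line lies in the saturation of $p$. The first step therefore produces the restriction $\rho:X_1\to Y^{ss}$ of this bundle.

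The torus $R_\ell$ acts trivially on $\CC e_0\oplus A$, hence on $\rho^{-1}(Z_\ell)$. So the second and last centre is $\rho^{-1}(Z)$. Being proper and equivariant, $\rho$ maps orbit closures onto orbit closures, and the saturation of $\rho^{-1}(Z)$ is $\rho^{-1}(S\cap Y^{ss})$. Blow-ups and strict transforms commute with the smooth base change $\rho$. We conclude that $\widetilde X=X_1\times_{Y^{ss}}\widetilde Y$.
\end{proof}

\begin{remark}
In \cite{For23} the parts of $\rho^{-1}(Z)$ belonging to the diagonals and to the axes are blown up one after the other. They are disjoint, and so are their saturations, so the resulting space $M^K$ is the same.
\end{remark}

\begin{lemma}\label{lem:odd}
The groups $IH^k(B)$ and $H^k(\widetilde B)$ vanish for odd $k$.
\end{lemma}

\begin{proof}
The diagonal torus of $\mathrm{GL}(U)$ commutes with $T$ and preserves $Y^{ss}$, $Z$ and $S$. It therefore acts with a dense orbit on the normal projective varieties $Y\git T$ and $\widetilde Y/T$, which are thus toric. A projective toric variety has no intersection cohomology in odd degree \cite{Fie91}. Now take $D_8$-invariants.
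\end{proof}

\section{Cohomology of the Kirwan blow-up}\label{sec:cohomology}

Here we prove the half of Theorem \ref{thm:main} that concerns $M^K$.

\begin{theorem}\label{thm:kirwan}
We have
$$P_t(M^K)=1+4t^2+8t^4+13t^6+18t^8+20t^{10}+18t^{12}+13t^{14}+8t^{16}+4t^{18}+t^{20}.$$
\end{theorem}

\subsection{The exceptional divisor}

\begin{lemma}\label{lem:E}
With $(a,n)$ as in \eqref{eq:an},
$$P_t^{G_\ell}(E_\ell)=\frac{(1-t^{2a})(1-t^{2a+2})(1-t^{2n})(1-t^{2n+2})}{(1-t^2)^2(1-t^4)^2}.$$
\end{lemma}

\begin{proof}
Choose nonzero characters $\xi\in\ell$ and $\eta\in\ell^\perp$ of $T$. By Proposition \ref{prop:blow}(i), $H^*_T(E_\ell)$ is the equivariant cohomology of $A_+^\times\times A_-^\times\times N_+^\times\times N_-^\times$ for the torus $(\CC^*)^2\times T$. The equivariant cohomology of a point for this torus is $\QQ[h,h',\xi,\eta]$, with generators of degree 2. The Euler classes of $A_\pm$ and $N_\pm$ are
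$$f_\pm=\prod_{e_\alpha\in A_\pm}(h+\alpha),\qquad g_\pm=\prod_{e_\alpha\in N_\pm}(h'+\alpha).$$
These polynomials have no common complex zero but the origin. Indeed, the weights of $A_+$ and $A_-$ are multiples of $\xi$ of opposite signs, so $f_+=f_-=0$ forces $h=\xi=0$; then $g_+=g_-=0$ forces $h'=\eta=0$ in the same way. So they form a regular sequence, and the Gysin sequences for removing the four origins in turn give
$$H^*_T(E_\ell)=\QQ[h,h',\xi,\eta]/I,\qquad I=(f_++f_-,\ f_+-f_-,\ g_++g_-,\ g_+-g_-).$$

The group $G_\ell/T$ is generated by two reflections. One changes the sign of $\xi$, exchanges $f_\pm$ and fixes $g_\pm$. The other changes the sign of $\eta$, exchanges $g_\pm$ and fixes $f_\pm$. The four generators of $I$ thus transform like $1,\xi,1,\eta$ respectively, and taking invariants we get
$$H^*_{G_\ell}(E_\ell)=\QQ[h,h',\xi^2,\eta^2]\big/\big(f_++f_-,\ \xi(f_+-f_-),\ g_++g_-,\ \eta(g_+-g_-)\big).$$
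This ring is finite-dimensional, so its four relations form a regular sequence. Their degrees are $2a$, $2a+2$, $2n$ and $2n+2$, which gives the formula.
\end{proof}

\subsection{Cohomology of $M^K$}

\begin{proof}[Proof of Theorem \ref{thm:kirwan}]
The four lines form two $G$-orbits, so $P^G_t(E)$ is the sum of the two cases of Lemma \ref{lem:E}:
$$P^G_t(E)\equiv\frac{(1+t^2+t^4)+1}{(1-t^2)(1-t^4)}\equiv2+3t^2+6t^4+7t^6\mod t^8.$$
For even $k\le8$, the outer terms of the Gysin sequence
$$H^{k-1}(B^s)\to H^{k-2}_G(E)\to H^k(\widetilde B)\to H^k(B^s)\to H^{k-1}_G(E)$$
vanish by Proposition \ref{prop:stable} and Lemma \ref{lem:E}. Hence the Betti numbers of $\widetilde B$ in degrees $0,2,4,6,8$ are
$$(1,1,2,2,3)+(0,2,3,6,7)=(1,3,5,8,10).$$
Since $\dim\widetilde B=9$, Lemma \ref{lem:odd} and Poincar\'e duality give
$$P_t(\widetilde B)=1+3t^2+5t^4+8t^6+10t^8+10t^{10}+8t^{12}+5t^{14}+3t^{16}+t^{18}.$$
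Finally, by Proposition \ref{prop:blow}(ii) and the projective bundle formula,
$$P_t(M^K)=P^G_t(\widetilde X)=(1+t^2)P^G_t(\widetilde Y)=(1+t^2)P_t(\widetilde B),$$
which is the stated polynomial.
\end{proof}

\section{Intersection cohomology of $M^{GIT}$}\label{sec:intersection}

It remains to prove the following.

\begin{theorem}\label{thm:IH}
We have
$$IP_t(M^{GIT})=1+t^2+2t^4+2t^6+3t^8+3t^{10}+3t^{12}+2t^{14}+2t^{16}+t^{18}+t^{20}.$$
\end{theorem}

\subsection{General setting}
Let $W$ be an irreducible variety of dimension $d$. Let $j:W^\circ\to W$ be the inclusion of a dense open subset with finite quotient singularities, and $i$ the inclusion of its complement.

\begin{lemma}\label{lem:trunc}
Suppose that, for every $k<d$, the support of $i^*R^kj_*\QQ$ has dimension less than $d-k$. Then $IH^k(W)=H^k(W^\circ)$ for all $k<d$.
\end{lemma}

\begin{proof}
It suffices to show that $\calK=\tau_{\le d-1}Rj_*\QQ$ is the intersection complex, normalized to start in degree zero. By \cite[Corollaire 1.4.24]{BBD82}, that complex is the unique extension $\calK'$ of $\QQ_{W^\circ}$ such that $i^*\calK'$ lies in perverse degrees $<d$ and $i^!\calK'$ lies in perverse degrees $>d$. For $\calK$, the first condition is our hypothesis. Since $i^!Rj_*=0$, we have $i^!\calK=i^!(\tau_{\ge d}Rj_*\QQ)[-1]$. This complex lies in ordinary degrees $>d$, and a fortiori in perverse degrees $>d$.
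\end{proof}

\subsection{The base of the cone}

\begin{prop}\label{prop:IHB}
We have $IH^k(B)=H^k(B^s)$ for $k\le8$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:trunc} to $j:B^s\to B$, with $d=9$. By Proposition \ref{prop:git}(ii), $B\sm B^s$ is the image of $Z$. The image of $Z_\ell$ has dimension $2a-2$, so it is a surface for a diagonal and a point for an axis. The hypothesis of the lemma is thus automatic for $k\le6$. For $k=7,8$ it suffices to show that $R^kj_*\QQ$ vanishes at the image $b$ of any point $y\in Z_\ell$, with $\ell$ a diagonal.

The orbit of $y$ has minimal dimension in $Y^{ss}$, so it is closed. Its stabiliser $\Gamma$ has identity component $R_\ell$. It also contains the reflection $\sigma\in D_8$ in the line $\ell$, because $\sigma$ fixes $A$ pointwise. Under $R_\ell$ the slice representation of $\Gamma$ decomposes as
$$W:=T_yY/T_y(Gy)=\CC^2\oplus N_+\oplus N_-,$$
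with weights that are zero, positive and negative on the three summands. The stable locus $W^s$ is therefore the complement of the two subspaces $\CC^2\oplus N_\pm$. By Luna's slice theorem \cite{Lun73}, the analytic germs $(B,b)$ and $(W\git\Gamma,0)$ are isomorphic, with $B^s$ corresponding to $W^s/\Gamma$. As $W^s$ is invariant under scaling, it follows that
$$(R^kj_*\QQ)_b=H^k(W^s/\Gamma)=H^k_\Gamma(W^s).$$

The subspaces $\CC^2\oplus N_\pm$ have codimension 4, meet in codimension 8, and are exchanged by $\sigma$. Let $\eta$ generate the characters of $R_\ell$. Since $\sigma$ inverts $R_\ell$, we have $H^*_\Gamma(W)=\QQ[\eta^2]\subset\QQ[\eta]=H^*_{R_\ell}(W)$. The class of either subspace is a product of four weights of the same sign, hence a positive multiple of $\eta^4$. The sum of the two classes is therefore nonzero, and Lemma \ref{lem:gysin} gives
$$P^\Gamma_t(W^s)\equiv\frac1{1-t^4}-t^8\equiv1+t^4\mod t^9.$$
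In particular the stalks in degrees 7 and 8 vanish.
\end{proof}

\subsection{The cone}

\begin{proof}[Proof of Theorem \ref{thm:IH}]
Let $\calA=\CC[U]^G$, and let $z$ be the coordinate dual to $e_0$. Then $B=\Proj\calA$ and $M^{GIT}=\Proj\calA[z]$. Choose $m$ such that the Veronese subring $\calA^{(m)}$ is generated by $\calA_m$, and let the $m$-th roots of unity act by scaling $z$. The quotient
$$C:=M^{GIT}/\mu_m=\Proj\calA^{(m)}[z^m]$$
is an ordinary projective cone over $B$. The action of $\mu_m$ extends to the connected group $\CC^*$, so it is trivial on intersection cohomology, and $IH^*(M^{GIT})=IH^*(C)$.

The complement of the vertex $v\in C$ is a line bundle over $B$. Since $\dim C=10$, the costalk at $v$ of the intersection complex vanishes in degrees $\le10$. Hence the restriction map
$$IH^k(C)\to IH^k(C\sm\{v\})=IH^k(B)$$
is bijective for $k\le9$ and injective for $k=10$. By Lemma \ref{lem:odd} and Propositions \ref{prop:IHB} and \ref{prop:stable}, $IH^k(C)$ is zero for odd $k\le9$ and has dimension $1,1,2,2,3$ for $k=0,2,4,6,8$. In the middle degree, hard Lefschetz on $C$ and Poincar\'e duality on $B$ give
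$$3=\dim IH^8(C)\le\dim IH^{10}(C)\le\dim IH^{10}(B)=\dim IH^8(B)=3.$$
Poincar\'e duality on $C$ supplies the remaining degrees.
\end{proof}

Theorems \ref{thm:kirwan} and \ref{thm:IH} together are Theorem \ref{thm:main}.

\end{document}
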